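\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\width}{width}
\newcommand{\dist}{\textup{\textsf{d}}}
\newcommand{\gate}{\mathfrak g}
\newcommand{\Hyp}{\mathcal H}

\begin{document}

\title{The sharp threshold for hyperbolicity in cubical small-cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cubical presentation $\langle X\mid Y_1,\dots,Y_s\rangle$ satisfying $C(9)$ defines a hyperbolic group whenever $\pi_1X$ is hyperbolic and the $\pi_1Y_i$ are quasiconvex. No compactness is needed, and the constant is optimal: under $C(8)$ the best isoperimetric inequality is quadratic, and under $C(7)$ every finitely presented group occurs. We also prove a relative version, and determine exactly which compact $C(9)$ presentations define hyperbolic groups.
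\end{abstract}

\maketitle

\section{Introduction}

A cubical presentation $X^*=\langle X\mid Y_1,\dots,Y_s\rangle$ is given by local isometries $Y_i\to X$ between non-positively curved cube complexes. It presents the group $\pi_1X^*$ obtained from $\pi_1X$ by killing the subgroups $\pi_1Y_i$. Wise \cite{Wise21} extended small-cancellation theory to this setting. Pieces now come from overlaps of a relator with another relator or with a hyperplane carrier. The condition $C(p)$ says that at least $p$ pieces are needed to form an essential closed path in a relator. The metric condition $C'(\frac1p)$ implies $C(p+1)$.

Finite classical $C(7)$ presentations define hyperbolic groups, while $\mathbb Z^2$ has a $C(6)$ presentation. For compact cubical presentations with $\pi_1X$ hyperbolic, Wise proved hyperbolicity of $\pi_1X^*$ under $C'(\frac1{14})$ \cite[Thm~4.7]{Wise21}. Arenas, Jankiewicz and Wise \cite{AJW} weakened this to $C(14)$, which is the best earlier result that we know of. Their proof uses the cubical Greendlinger Lemma, which Jankiewicz had established under $C(9)$ \cite{Jan}. We determine what happens for every value of $p$.

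\begin{thm}\label{thm:main}
Let $X^*=\langle X\mid Y_1,\dots,Y_s\rangle$ be a cubical presentation satisfying $C(p)$. Suppose that $\pi_1X$ is hyperbolic and that each $\pi_1Y_i$ is quasiconvex in $\pi_1X$, as is the case when $Y_i$ is compact.
\begin{enumerate}
\item If $p\geq 9$, then $\pi_1X^*$ is hyperbolic.
\item If $p=8$, then $\pi_1X^*$ satisfies a quadratic isoperimetric inequality. It can be isomorphic to $\mathbb Z^2$.
\item If $p\leq 7$, then $\pi_1X^*$ can be any finitely presented group.
\end{enumerate}
In the examples for (2) and (3), $X$ is compact, $\pi_1X$ is free, and the $Y_i$ are circles.
\end{thm}

In particular $C'(\frac18)$ suffices for hyperbolicity. This is also optimal, since our presentation of $\mathbb Z^2$ satisfies $C'(\alpha)$ for every $\alpha>\frac18$. Quasiconvexity cannot be weakened to finite generation (Remark~\ref{rem:rips}).

We next drop the assumption that $\pi_1X$ is hyperbolic. Let $P_i\leq\pi_1X$ be the stabiliser of an elevation of $Y_i$ to the universal cover $\widetilde X$, so that $P_i/\pi_1Y_i$ is the group $\Aut(Y_i)$ of automorphisms of $Y_i$ over $X$. The following is a counterpart of the Dehn filling theorem \cite{GM, Osin}, with $C(9)$ in place of the requirement that the filling be sufficiently long.

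\begin{thm}\label{thm:relative}
Let $X^*$ satisfy $C(9)$. If $\pi_1X$ is hyperbolic relative to $P_1,\dots,P_s$, then $\pi_1X^*$ is hyperbolic relative to $\Aut(Y_1),\dots,\Aut(Y_s)$.
\end{thm}

For compact presentations there is a converse. A \emph{flat} is an isometrically embedded copy of the square grid $\mathbb Z^2$ in the $1$-skeleton of $\widetilde X$.

\begin{thm}\label{thm:compact}
Let $X^*$ satisfy $C(9)$, with $X,Y_1,\dots,Y_s$ compact. The following are equivalent:
\begin{enumerate}
\item $\pi_1X^*$ is hyperbolic;
\item every flat of $\widetilde X$ lies in an elevation of some $Y_i$;
\item $\pi_1X$ is hyperbolic relative to $P_1,\dots,P_s$.
\end{enumerate}
\end{thm}

\subsection{Proof strategy}
We first bound the number of cone-cells needed to fill a closed path, ignoring the squares. This step makes no use of hyperbolicity. We shrink each cone-cell to a marked point of a disc, and label the point by the corresponding elevation. We then triangulate the disc so that in no triangle does one label lie \emph{between} the other two (Definition~\ref{defn:between}). The projections to an elevation of the neighbouring labels now give an essential closed path in the relator, made of pieces.

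To illustrate, suppose that $X$ is a graph. Each corner of a triangle then contributes one piece. A disc with $n$ interior points has about $2n$ triangles, so a relator is made of about $6$ pieces on average, and $C(7)$ bounds $n$ linearly in terms of the boundary. In general a corner may contribute two pieces, but the three corners of a triangle contribute at most four. The average is therefore at most about $8$, and $C(9)$ gives the linear bound. Under $C(8)$ almost all triangles pair up into Euclidean squares, and this gives the quadratic bound.

The second step uses the hyperbolicity of $\pi_1X$ to turn a bound on the number of cone-cells into an isoperimetric inequality (Proposition~\ref{prop:filling}).

Several ingredients have precedents. The division into these two steps follows Lackenby's work on Dehn surgery \cite{Lac}. Our betweenness relation behaves like the large projections of \cite{BBF}. The count of four per triangle was suggested by the bound $4n-8$ on the number of edges of a fan-crossing free graph \cite{CHKK}. The second step uses minimal systems of cuts, in the manner of Olshanskii \cite{Ols} and Osin \cite{Osin}; see also \cite{AW} for surface diagrams of a fixed topological type.

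\subsection{Structure of the paper}
Sections~\ref{sec:cubical} and~\ref{sec:hyperbolic} contain the cubical and hyperbolic background, including the second step above. Section~\ref{sec:discs} constructs the triangulations, and Section~\ref{sec:count} counts cone-cells. The positive results are proved in Section~\ref{sec:proof}, and the examples are given in Section~\ref{sec:examples}.

\section{Cubical background}\label{sec:cubical}

\subsection{Non-positively curved cube complexes}
Our cube complexes are connected, but need not be compact. We give the CAT(0) cube complex $\widetilde X$ the combinatorial metric $\dist$, and identify convex subcomplexes, always non-empty, with their vertex sets. A hyperplane $H$ has a convex carrier $\mathcal N(H)$ and divides the vertices into two convex \emph{halfspaces}. It \emph{crosses} a set if both halfspaces meet that set. We write $\Hyp(x,y)$ for the set of hyperplanes separating vertices $x$ and $y$, and $I(x,y)$ for the convex hull of $\{x,y\}$.

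We use the following standard facts freely; see \cite[Sec.~2]{Gen} and \cite{Wise21}. Consecutive edges dual to crossing hyperplanes span a square. The distance between two convex subcomplexes is the number of hyperplanes separating them. For a convex subcomplex $Z$, each vertex $x$ has a unique nearest vertex $\gate_Z(x)\in Z$, and $\Hyp(x,\gate_Z(x))$ consists of the hyperplanes separating $x$ from $Z$. If $A$ is convex, then so is $\gate_Z(A)$. It is crossed by exactly the hyperplanes crossing both $A$ and $Z$, and it equals $A\cap Z$ when this is non-empty. Finally, $\gate_Z(I(x,y))=I(\gate_Z(x),\gate_Z(y))$.

\subsection{Cubical presentations}
Fix $X^*=\langle X\mid Y_1,\dots,Y_s\rangle$ and put $G=\pi_1X$. The universal cover $\widetilde Y_i$ embeds in $\widetilde X$ as a convex subcomplex, with deck group $K_i\cong\pi_1Y_i$ contained in $G$. Its translates are the \emph{elevations} of $Y_i$. As usual, two elevations of $Y_i$ are regarded as equal when they differ by an automorphism of $Y_i$ over $X$. Precisely, let
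\[
P_i=\{g\in G : g\widetilde Y_i=\widetilde Y_i,\ gK_ig^{-1}=K_i\},\qquad \mathcal Y=\bigsqcup_i G/P_i .
\]
An elevation is an element $Y=gP_i$ of $\mathcal Y$. We also write $Y$ for the subcomplex $g\widetilde Y_i$, and we put $K_Y=gK_ig^{-1}$ and $P_Y=gP_ig^{-1}$.

Let $N$ be the subgroup generated by all the $K_Y$, so that $\pi_1X^*=G/N$. For $g\in N$, let $\|g\|$ be the least $n$ such that $g$ is a product of $n$ elements of $\bigcup_Y K_Y$. This is the number of cone-cells needed to fill a loop representing $g$. It is invariant under conjugation and inversion.

\subsection{Cubical small-cancellation}
We follow \cite{AJW}. A \emph{contiguous piece} in an elevation $Y$ is a path in $Y\cap Y'$ for an elevation $Y'\neq Y$, or a path in $Y\cap\mathcal N(H)$ for a hyperplane $H$ not crossing $Y$. A \emph{piece} in $Y$ is a path parallel to a contiguous piece, meaning that the two paths are opposite sides of a possibly degenerate rectangular grid mapping to $Y$.

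For $a,b\in Y$, let $\dist_Y(a,b)\in\{0,1,\dots,\infty\}$ be the least number of pieces in $Y$ whose concatenation joins $a$ to $b$. The presentation satisfies $C(p)$ if
\[
\dist_Y(a,ra)\geq p\qquad\text{for all } Y\in\mathcal Y,\ a\in Y,\ r\in K_Y-\{1\}.
\]
It satisfies $C'(\alpha)$ if each piece in an elevation of $Y_i$ has diameter less than $\alpha$ times the length of a shortest essential closed path in $Y_i$. Non-contiguous pieces will be used only in Lemma~\ref{lem:thin}, so Theorems~\ref{thm:main} and~\ref{thm:relative} remain true if only contiguous pieces are counted.

For a convex subcomplex $A$, let $\width_Y(A)$ be the $\dist_Y$-diameter of $\gate_Y(A)$.

\begin{lem}\label{lem:width}
Let $A$ be an elevation other than $Y$, or a convex subcomplex disjoint from $Y$. Then every path in $\gate_Y(A)$ is a contiguous piece. In particular $\width_Y(A)\leq1$.
\end{lem}

\begin{proof}
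If $A$ is an elevation meeting $Y$, then $\gate_Y(A)=A\cap Y$. Otherwise let $H$ be dual to the first edge of a shortest path from $Y$ to $A$. Then $H$ separates $Y$ from $A$, and $\mathcal N(H)$ meets $Y$. For $x\in A$, a geodesic from $x$ to $\gate_Y(x)$ passes through $\mathcal N(H)$. Hence $\gate_Y(A)\subseteq\gate_Y(\mathcal N(H))=Y\cap\mathcal N(H)$.
\end{proof}

\section{Hyperbolic background}\label{sec:hyperbolic}

\subsection{Hyperbolic graphs and relative hyperbolicity}
If a presentation has relators of bounded length and satisfies a linear isoperimetric inequality, then its Cayley graph is hyperbolic, even if there are infinitely many generators \cite[III.H.2.9]{BH}. In the other direction we need the following.

\begin{lem}\label{lem:shortcut}
For every hyperbolic graph there is $k\geq1$ such that each closed path of positive length has a subpath, of some length $t\in[1,k]$, whose endpoints are at distance at most $t/4$.
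\end{lem}

\begin{proof}
A path with no such subpath is a $k$-local quasigeodesic with fixed constants. For large $k$ it is therefore a quasigeodesic with constants independent of $k$ \cite[Ch.~3, Thm~1.4]{CDP}. If it is closed, its length is bounded independently of $k$. Once $k$ exceeds this bound, the whole path is a subpath of the required kind.
\end{proof}

For neighbours $a,b$ of a vertex $v$ in a graph, let $\angle_v(a,b)$ be the length of a shortest path from $a$ to $b$ avoiding $v$. The graph is \emph{fine} if, for all $v,a,m$, only finitely many $b$ satisfy $\angle_v(a,b)\leq m$.

Suppose that a group $G$ is generated by subgroups $P_1,\dots,P_s$ and a finite set $S$. The \emph{coned-off Cayley graph} has vertex set $G\sqcup\bigsqcup_iG/P_i$, and each $g\in G$ is joined to the cosets $gP_i$ and to the elements of $gS$. It is quasi-isometric to the Cayley graph for the generating set $S\cup\bigcup_iP_i$. The group $G$ is \emph{hyperbolic relative to} $P_1,\dots,P_s$ if this graph is fine and hyperbolic. It is equivalent that $G$ act on some connected fine hyperbolic graph, with finite edge stabilisers and finitely many orbits of edges, so that the infinite $P_i$ represent the orbits of vertices with infinite stabiliser \cite{Bow, Hru}.

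\begin{lem}\label{lem:angle}
Let $v,x,y$ be vertices of a graph with $\delta$-slim triangles, where $\delta$ is an integer. Suppose that a geodesic $[x,y]$ avoids $v$. If $a,b$ are the neighbours of $v$ on geodesics $[v,x]$ and $[v,y]$, then $\angle_v(a,b)\leq8\delta+2$.
\end{lem}

\begin{proof}
Follow $[v,x]$ from $a$ until reaching either $x$ or the vertex at distance $\delta+1$ from $v$. In the latter case cross to another side of the triangle in at most $\delta$ steps. This path has length at most $2\delta$, avoids $v$, and ends at a vertex $a'\in[v,y]\cup[x,y]$. Define $b'$ symmetrically. If $a'\in[v,y]$, continue along $[v,y]$ to $b$; the case $b'\in[v,x]$ is similar. Otherwise $a'$ and $b'$ are joined along $[x,y]$ in at most $4\delta+2$ steps.
\end{proof}

\subsection{A filling criterion}

\begin{prop}\label{prop:filling}
Let $G$ be a group with a possibly infinite generating set $\mathcal S\ni1$ whose Cayley graph is hyperbolic, and let $N$ be a normal subgroup. There are constants $k,A$ with the following property. Suppose that a word $w$ of length $\ell\geq1$ represents a product of $n$ conjugates of elements of $N\cap\mathcal S$. Then $w$ is freely equal to a product of at most $A(\ell+n)$ conjugates of words of length at most $2k$ representing elements of $N$.
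\end{prop}

\begin{proof}
Take $k$ from Lemma~\ref{lem:shortcut}. A \emph{frame} is a finite connected plane graph, with oriented edges labelled by $\mathcal S$, such that:
\begin{itemize}
\item the unbounded face is bounded by a simple cycle labelled $w$;
\item one bounded face, the \emph{main face}, has boundary label trivial in $G$;
\item there are at most $n$ other bounded faces, the \emph{holes}, each with perimeter at most $2k$ and label in $N$.
\end{itemize}
A circle labelled $w$ with $n$ lollipops attached inside it gives a frame. Choose a frame with fewest edges. It has no vertex of valence $1$.

An edge is \emph{free} if the main face lies on both sides of it. Free edges are bridges, and at most $\ell+2kn$ edges are not free. A \emph{branch} is a maximal path of free edges whose interior vertices have valence $2$. Its ends have valence at least $3$, so Euler's formula shows that there are at most $3n$ branches. Lift the boundary path of the main face to a closed path $\sigma$ in the Cayley graph. Each branch gives two subpaths of $\sigma$, its \emph{sides}. We base $\sigma$ at a point that is not interior to a side.

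Given two vertex positions $y,y'$ on $\sigma$, we may draw a \emph{chord} between them across the main face, labelled by a shortest non-empty word leading from $y$ to $y'$. This divides the main face into two faces with trivial labels. If a subpath of a branch, with the chord attached at none of its interior vertices, lies between these two faces, then erasing it gives a frame. By minimality,
\begin{equation}\label{eq:chord}
\text{such a subpath is no longer than the chord.}
\end{equation}
Taking $y,y'$ to be the ends of a side shows that sides of length at least $2$ are geodesics.

Call a position on a side \emph{deep} if it is more than $k$ edges from both ends of the side. We claim that deep positions $y,y'$ on distinct sides are at distance greater than $k$. Suppose not, draw the chord, and let $\alpha$ be the branch of $y$. If $y'$ is on another branch, then one of the two parts into which $y$ divides $\alpha$ lies between the two new faces, contradicting \eqref{eq:chord}.

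So $y'$ is on the opposite side of $\alpha$. The subpath $\beta$ of $\alpha$ from $y$ to $y'$ has length at most $k$ by \eqref{eq:chord}. Together with the chord it forms a simple cycle $c$ of length at most $2k$. The label of $c$ lies in $N$, as do the labels of all faces inside $c$. The chord leaves $\alpha$ on one side and returns on the other, so one component of $\alpha-\beta$ lies inside $c$. This component has more than $k$ edges. It leads to a cycle of the frame inside $c$, since there are no vertices of valence $1$, and so $c$ encloses a hole. Erasing everything inside $c$ and declaring the inside of $c$ to be a hole gives a frame with fewer edges. This proves the claim.

Call an edge of $\sigma$ \emph{old} if it lies on a side and has both ends deep, and \emph{new} otherwise. The number of new edges is at most $\nu=\ell+2kn+12(k+1)n$. Shorten $\sigma$ to a point by repeatedly replacing a subpath as in Lemma~\ref{lem:shortcut} with a geodesic, whose edges are declared new. Suppose that the replaced subpath has $t$ edges, of which $o$ are old. By the claim these old edges come from a single side. They occur in their original order along this geodesic, so the start of the first and the end of the last are at distance at least $o$. Hence $o\leq t/4+(t-o)$, that is, $t-o\geq3t/8$. The number of new edges thus drops by at least $3t/8-t/4>0$. So there are at most $\nu$ steps, each using a relation of $G$ of length at most $2k$. These relations and the holes give the required expression for $w$.
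\end{proof}

\section{Labelled discs}\label{sec:discs}

\subsection{Betweenness}

\begin{defn}\label{defn:between}
Let $A,Z,B$ be convex subcomplexes of $\widetilde X$. A \emph{shadow} in $Z$ is either a single vertex of $Z$, or a set $\gate_Z(h)$ where $h$ is a halfspace disjoint from $Z$. We say that $Z$ is \emph{between} $A$ and $B$, and write $[A,Z,B]$, if no shadow in $Z$ meets both $\gate_Z(A)$ and $\gate_Z(B)$.
\end{defn}

The relation is symmetric in $A$ and $B$.

\begin{lem}\label{lem:between}
Suppose that $[A,Z,B]$.
\begin{enumerate}[(a)]
\item Every halfspace meeting $A$ and $B$ meets $Z$.
\item $\dist(A,B)>\dist(A,Z)+\dist(Z,B)$. In particular $A,Z,B$ are distinct.
\item If also $[A,B,C]$ or $[Z,B,C]$, then $[A,Z,C]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from the definition. By (a), a hyperplane separating $A$ from $Z$ separates $A$ from $Z\cup B$, and one separating $B$ from $Z$ separates $B$ from $Z\cup A$. In addition, some hyperplane separates the disjoint sets $\gate_Z(A)$ and $\gate_Z(B)$. It crosses $Z$, and so it separates $A$ from $B$. This proves (b).

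For (c), suppose that a shadow $W$ in $Z$ meets $\gate_Z(A)$ and $\gate_Z(C)$. Then $W$ misses $\gate_Z(B)$, so some halfspace $h\supseteq W$ misses $\gate_Z(B)$. The hyperplane of $h$ crosses $Z$. Hence $h$ meets $A$, $Z$ and $C$ but misses $B$. By (a) this excludes both $[A,B,C]$ and $[Z,B,C]$.
\end{proof}

\begin{lem}\label{lem:diagonal}
Label the vertices of a polygon with $m\geq4$ sides by convex subcomplexes. Call a side or diagonal \emph{good} if none of the $m$ labels is between the labels of its ends. If all sides are good, then some diagonal is good.
\end{lem}

\begin{proof}
We write the vertices $v_0,\dots,v_m=v_0$ in place of their labels. If $[v_{i-1},v_i,v_{i+1}]$ held for all $i$, then Lemma~\ref{lem:between}(c) would give $[v_{i+1},v_i,v_0]$ for all $i\geq1$ by induction. This is impossible for $i=m-1$. So there are consecutive vertices $a,v,b$ for which $[a,v,b]$ fails.

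If the diagonal $ab$ is not good, then $[a,z,b]$ for some $z\notin\{a,v,b\}$. Now $[v,a,z]$ fails, since with $[b,z,a]$ it would give $[b,z,v]$, whereas the side $bv$ is good. Likewise $[v,b,z]$ fails. Among the vertices $u\notin\{a,v,b\}$ for which both $[v,a,u]$ and $[v,b,u]$ fail, choose one whose label is closest to that of $v$. If $[v,u',u]$ held, then $u'$ would be another such vertex by Lemma~\ref{lem:between}(c), and it would be closer by Lemma~\ref{lem:between}(b). So $vu$ is good.
\end{proof}

\subsection{Triangulations}

\begin{construction}[Labelled disc]\label{con:disc}
Let $g\in N$ with $n=\|g\|\geq1$, and write $g=r_1\cdots r_n$ with $r_i\in K_{Y^i}$ and $Y^i\in\mathcal Y$. Let $Z_0,\dots,Z_\ell$ be elements of a $G$-set containing $\mathcal Y$, with $\ell\geq1$ and $Z_\ell=gZ_0$. Extend the sequence by $Z_{j+\ell}=gZ_j$.

Let $D$ be an oriented disc with $\ell$ marked \emph{boundary points} and $n$ marked \emph{interior points}. The fundamental group $F$ of the complement of the interior points has a standard basis $\gamma_1,\dots,\gamma_n$ whose product $\gamma$ is the boundary loop. Define $\rho\colon F\to N$ by $\rho(\gamma_i)=r_i$. Let $\widetilde D$ be the universal cover of the punctured disc, completed by adding one interior point for each lift of a neighbourhood of a puncture. The stabiliser in $F$ of an interior point $v\in\widetilde D$ is cyclic, and we write $\gamma_v$ for its positive generator. Let $b_j$, $j\in\mathbb Z$, be the consecutive marked points on the $\gamma$-invariant boundary line, so that $\gamma b_j=b_{j+\ell}$.

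Label $b_j$ by $Z_j$, label the fixed point of $\gamma_i$ by $Y^i$, and extend $\rho$-equivariantly. Each marked point $v$ of $\widetilde D$ now has a label $Z_v$. If $v$ is interior, then $Z_v$ is an elevation and $\rho(\gamma_v)\in K_{Z_v}-\{1\}$.
\end{construction}

\begin{lem}\label{lem:minimal}
Let $\beta\in F$ be represented by a simple closed curve enclosing $m$ interior points.
\begin{enumerate}[(a)]
\item We have $\|\rho(\beta)\|=m$.
\item If the curve is a positively oriented loop at a boundary point, and it lifts to a path from some $b_j$ to $\beta b_j$, then $\|\rho(\beta)^{-1}g\|=n-m$.
\end{enumerate}
In particular, $\|\rho(\gamma_v)^{-1}g\|=n-1$ whenever an interior point $v$ is joined to some $b_j$ by a lift of a simple arc.
\end{lem}

\begin{proof}
In (b) we have $\gamma=\beta\beta'$, where $\beta$ and $\beta'$ are products of $m$ and $n-m$ elements of the form $\gamma_v$. Since $\|g\|=n$, both $\|\rho(\beta)\|\leq m$ and $\|\rho(\beta')\|\leq n-m$ are equalities. Part (a) reduces to this by conjugation and inversion. For the last statement, use a loop running around the arc.
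\end{proof}

A \emph{subdivision} of $D$ is a cell structure whose vertices are the marked points and whose faces have at least three sides. Loops and multiple edges are allowed. Every loop encloses an interior point, as there are no monogons. Joining one boundary point to all interior points gives a subdivision. Adding diagonals to any subdivision gives a triangulation, which has $2n+\ell-2$ triangles. Subdivisions lift to $\widetilde D$.

\begin{lem}\label{lem:taut}
Let $\omega$ be a symmetric $F$-invariant function from pairs of marked points of $\widetilde D$ to the non-negative integers, with $\omega(b_j,b_{j+1})=0$ for all $j$. Then there is a subdivision such that
\[
\omega(u,w)\leq\omega(u,v)+\omega(v,w)
\]
whenever $uw$ is a side and $v$ is another vertex of one face of $\widetilde D$.
\end{lem}

\begin{proof}
The function $\omega$ gives each edge of a subdivision a weight. Choose a subdivision of least total weight, and suppose that the inequality fails for $u,v,w$. In $D$, add those of $uv,vw$ that are not already sides of the face, creating a triangle $uvw$. The edge $uw$ has positive weight, so it is not in $\partial D$. It is heavier than $uv$ and $vw$, so it is not the same edge of $D$ as either of them. It therefore separates the triangle from a different face. Deleting it gives a subdivision of smaller weight than the original one.
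\end{proof}

A \emph{$g$-chain of length $\ell$} is a sequence $Z_0,\dots,Z_\ell=gZ_0$ of convex subcomplexes or elevations in which consecutive terms intersect.

\begin{prop}\label{prop:triangulation}
The labelled disc of a $g$-chain has a triangulation such that, in each triangle of $\widetilde D$, no label is between the other two.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:taut} with $\omega(u,w)=\dist(Z_u,Z_w)$. By Lemma~\ref{lem:between}(b), all sides of each face are good. Cutting a face along a good diagonal preserves this property, so Lemma~\ref{lem:diagonal} applies until all faces are triangles.
\end{proof}

\subsection{Angles}
From now on the labelled disc of a chain carries such a triangulation. Write $\gate_v$ and $\width_v$ for $\gate_{Z_v}$ and $\width_{Z_v}$.

In a triangle $uvw$, the corner at $v$ is a \emph{gap} if $\gate_v(Z_u)$ and $\gate_v(Z_w)$ are disjoint. Equivalently, some hyperplane crosses $Z_v$ and separates $Z_u$ from $Z_w$. Put
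\[
c_v(u,w)=\begin{cases}2&\text{if the corner at $v$ is a gap and the corner at $w$ is not,}\\ 1&\text{otherwise,}\end{cases}
\]
and give the corner at $v$ the angle $\frac\pi8\big(c_v(u,w)+c_v(w,u)\big)$. A triangle with no gaps or three gaps has all angles $\frac\pi4$. With one gap its angles are $\frac\pi2,\frac\pi4,\frac\pi4$, the right angle being at the gap. With two gaps they are $\frac{3\pi}8,\frac{3\pi}8,\frac\pi4$. The angles descend to $D$. Writing $\theta(v)$ for the total angle at a marked point of $D$, we get
\begin{equation}\label{eq:total}
\sum_v\theta(v)\leq\pi(2n+\ell-2).
\end{equation}

For an interior point $v$ and any marked points $u,w$ of $\widetilde D$, define
\[
\tau_v(u,w)=\min_{t\in\gate_v(Z_w)}\ \sup_{a\in\gate_v(Z_u)}\dist_{Z_v}(a,t).
\]

\begin{lem}\label{lem:turn}
Let $X^*$ satisfy $C(p)$, and let $v\in\widetilde D$ be an interior point.
\begin{enumerate}[(a)]
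\item If a halfspace misses $Z_v$, contains $Z_u$ and meets $Z_w$, then $\tau_v(u,w)\leq1$.
\item If $uvw$ is a triangle, then $\tau_v(u,w)\leq c_v(u,w)+\max\{\width_v(Z_u)-1,0\}$.
\item If $u_0,\dots,u_m=\gamma_v^{\pm1}u_0$ are marked points, then $\sum_{j=1}^m\tau_v(u_{j-1},u_j)\geq p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:width}, shadows in $Z_v$ have $\dist_{Z_v}$-diameter at most $1$. In (a), the shadow of the halfspace contains $\gate_v(Z_u)$ and meets $\gate_v(Z_w)$.

For (b), if the corner at $w$ is a gap, then (a) applies. If the corner at $v$ is not a gap, then $\tau_v(u,w)\leq\width_v(Z_u)$. In the remaining case $c_v(u,w)=2$. Since $Z_v$ is not between $Z_u$ and $Z_w$, some shadow meets both projections, and so $\tau_v(u,w)\leq\width_v(Z_u)+1$.

For (c), let $t_j\in\gate_v(Z_{u_j})$ realise $\tau_v(u_{j-1},u_j)$, and put $t_0=\rho(\gamma_v)^{\mp1}t_m$. Then $t_0\in\gate_v(Z_{u_0})$, so the sum is at least $\dist_{Z_v}(t_0,t_m)\geq p$.
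\end{proof}

Call an interior point $v$ \emph{regular} if $\width_v(Z_u)\leq1$ for all its neighbours $u$. This depends only on the image of $v$ in $D$. Applying (b) and (c) to the neighbours of $v$, taken in each of the two cyclic orders, gives
\begin{equation}\label{eq:regular}
\theta(v)\geq p\pi/4\qquad\text{if $v$ is regular.}
\end{equation}

\section{Counting cone-cells}\label{sec:count}

Throughout this section $X^*$ satisfies $C(8)$, and nothing is assumed about $\pi_1X$. The first part of the next lemma says that relators embed in the universal cover of $X^*$. This is in \cite{Wise21} for $C(12)$ and in \cite{Jan} for $C(9)$.

\begin{lem}\label{lem:embed}
We have $N\cap P_Y=K_Y$ for every elevation $Y$. In the labelled disc of a chain, adjacent interior points of $\widetilde D$ have distinct labels.
\end{lem}

\begin{proof}
We prove both statements by induction on $n$, for elements of norm $n$ and discs with $n$ interior points. The case $n=0$ is trivial.

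Suppose that an edge joins interior points $v,v'$ with the same label $Y$. If its ends are distinct in $D$, a simple closed curve around it encloses two points and has image in $K_Y$ under $\rho$. This contradicts Lemma~\ref{lem:minimal}(a). Otherwise the edge is a loop in $D$ enclosing $m$ other points, where $1\leq m<n$. Pushing it off its vertex in the two possible ways gives simple closed curves enclosing $m$ and $m+1$ points. They represent elements $\beta$ and $\beta\gamma_v^{\pm1}$ with $\beta v=v'$. Then $\rho(\beta)\in N\cap P_Y$ has norm $m<n$, so it lies in $K_Y$. Thus $\rho(\beta\gamma_v^{\pm1})\in K_Y$, although its norm is $m+1\geq2$. This proves the second statement.

Now let $g\in N\cap P_Y$ have norm $n$, and use the $g$-chain $Y,Y$ of length $1$. By \eqref{eq:total} and \eqref{eq:regular}, some interior point is not regular. By Lemma~\ref{lem:width} and the previous paragraph, some interior point $v$ adjacent to $b_0$ has label $Y$. By Lemma~\ref{lem:minimal}, the element $\rho(\gamma_v)^{-1}g\in N\cap P_Y$ has norm $n-1$. It lies in $K_Y$ by induction, and hence so does $g$.
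\end{proof}

Consequently, a neighbour $u$ of an interior point $v$ can satisfy $\width_v(Z_u)>1$ only if $u$ is a boundary point.

\begin{lem}\label{lem:one}
Suppose that $Z_j$ is an edge or an elevation. Then the interior neighbours $v$ of $b_j$ with $\width_v(Z_j)>1$ all have the same image in $D$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:width}, if $Z_j$ is an elevation then $Z_v=Z_j$, and if $Z_j$ is an edge then $Z_v$ is the only elevation containing it. So any two such neighbours $v,v'$ have the same label $Y$. If their images were distinct, then $\gamma_v\gamma_{v'}$ or $\gamma_{v'}\gamma_v$ would be represented by a simple closed curve enclosing two points. Its image lies in $K_Y$, contradicting Lemma~\ref{lem:minimal}(a).
\end{proof}

\subsection{The linear bound}
Call an interior point $v$ \emph{exposed} if $\width_v(Z_u)\geq3$ for some neighbour $u$. Call a convex subcomplex \emph{thin} if it has width at most $2$ in every elevation.

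\begin{prop}\label{prop:linear}
Let $X^*$ satisfy $C(9)$, let $g\in N-\{1\}$, and consider a $g$-chain of length $\ell$.
\begin{enumerate}[(a)]
\item If $D$ has $e$ exposed points, then $\|g\|\leq9e+4\ell-8$.
\item If each term of the chain is an edge, an elevation or a thin subcomplex, then $\|g\|\leq13\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q$ be the number of edges of $D$ joining an interior point to a boundary point. If $v$ is an interior point that is not exposed, and it lies on $q_v$ of these edges, then $\theta(v)\geq\frac\pi4(9-q_v)$ by Lemma~\ref{lem:turn}. The boundary points have at least $q$ corners, so their total angle is at least $\frac\pi4q$. Hence \eqref{eq:total} gives $9(n-e)\leq4(2n+\ell-2)$, which is (a). In (b) we have $e\leq\ell$ by Lemma~\ref{lem:one}.
\end{proof}

\subsection{The quadratic bound}

\begin{prop}\label{prop:quadratic}
There is an absolute constant $B$ with the following property. If $X^*$ satisfies $C(8)$, and $g\in N$ has a $g$-chain of length $\ell$ consisting of edges and elevations, then $\|g\|\leq B\ell^2$.
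\end{prop}

\begin{proof}
Assume $g\neq1$. Define the \emph{excess} of a marked point of $D$ to be $\theta(v)-2\pi$, and that of a triangle to be $\pi$ minus its angle sum. The excesses are multiples of $\frac\pi8$, and their sum is $\pi(2n+\ell-2)-2\pi(n+\ell)<0$. Negative excess occurs only at boundary points and at interior points that are not regular. By Lemma~\ref{lem:one} there are at most $2\ell$ of these. So the positive excesses add up to at most $4\pi\ell$, and there are at most $32\ell$ of them.

Call an interior point \emph{Euclidean} if it is regular, and it and all triangles containing it have excess $0$. At most $98\ell$ marked points are not Euclidean, and their total angle is at most $200\pi\ell$. So at most $800\ell$ triangles have a vertex that is not Euclidean.

At a Euclidean point $v$, the numbers $c_v$ add up to exactly $8$ in each of the two cyclic orders. Indeed, both sums are at least $8$ and their average is $8$. By Lemma~\ref{lem:turn}, any three consecutive neighbours $u,w,z$ of $v$, in either order, therefore satisfy
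\begin{equation}\label{eq:tight}
\tau_v(u,z)\geq c_v(u,w)+c_v(w,z).
\end{equation}

\textbf{Pairing the triangles.} Let $uvw$ and $zvw$ be adjacent triangles of $\widetilde D$, with $v,w$ Euclidean and with a gap at $u$. We claim that there is a gap at $z$, and that neither triangle has another gap.

Let $H$ cross $Z_u$ and separate $Z_v$ from $Z_w$. Exchanging $v$ and $w$ if necessary, the halfspace $h$ of $H$ containing $Z_w$ meets $Z_z$. If $h$ contained $Z_z$, then $\tau_v(z,u)\leq1$ by Lemma~\ref{lem:turn}(a), contrary to \eqref{eq:tight}. So $H$ crosses $Z_z$. Thus there is a gap at $z$, and the roles of $v$ and $w$ are symmetric again.

The shadow $\gate_v(h)$ meets $\gate_v(Z_u)$ and $\gate_v(Z_z)$, and $v$ is regular, so $\tau_v(u,z)\leq2$. By \eqref{eq:tight}, $c_v(u,w)=1$. Symmetrically $c_w(u,v)=1$. So in $uvw$ either both or neither of the corners at $v,w$ are gaps. A triangle with three gaps has positive excess, so neither is. Exchanging $u$ and $z$ completes the proof of the claim.

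A triangle of $D$ with three Euclidean vertices has excess $0$, so it has a gap. By the claim it has exactly one, and it is paired with a second triangle across the opposite side. Together they form a quadrilateral with four right angles. Call it a \emph{tile} if all its vertices are Euclidean. All but at most $1600\ell$ triangles lie in tiles.

\textbf{Counting the tiles.} Join the midpoints of opposite sides in each tile. These segments fit together into dual curves, which can end only on sides of triangles not in tiles. So at most $2400\ell$ dual curves are not closed.

Suppose that at most two segments of dual curves form a simple closed curve, bounding a disc $D'$. An interior point that is not regular is joined to $\partial D$ by an edge meeting no dual curve. So every marked point in $D'$ is regular. Divide the tiles into right-angled quarters, and assign angle $\pi$ to the new corners on sides of the remaining triangles. Then every interior vertex of $D'$ has total angle at least $2\pi$, and no face has more than the Euclidean angle sum. By the combinatorial Gauss--Bonnet Theorem \cite{MW}, the exterior angles along $\partial D'$ add up to at least $2\pi$. But at most two of them are non-zero, and these are $\pm\frac\pi2$, a contradiction.

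Hence the dual curves are embedded arcs, and any two cross at most once. Each tile is a crossing, so $2n+\ell-2\leq1600\ell+(2400\ell)^2$.
\end{proof}

\section{Proof of hyperbolicity}\label{sec:proof}

\subsection{Isoperimetric inequalities}
Suppose that $G$ is hyperbolic relative to $P_1,\dots,P_s$, with finite relative generating set $S\ni1$. Put $\mathcal S=S\cup\bigcup_iP_i$, and fix a vertex $x\in\widetilde X$. For $t\in\mathcal S$, the vertices $x$ and $tx$ are joined by a sequence of at most $L$ consecutively intersecting edges and elevations, where $L$ is independent of $t$. Indeed, $S$ is finite, and for $t\in P_i$ we can use a fixed path from $x$ to $\widetilde Y_i$, then $\widetilde Y_i$, and then the translate of that path by $t$. So each $g\in N-\{1\}$ has a $g$-chain of edges and elevations of length at most $L|g|_{\mathcal S}$. Propositions~\ref{prop:linear} and~\ref{prop:quadratic} give
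\begin{equation}\label{eq:norm}
\|g\|\leq13L|g|_{\mathcal S}\ \text{ under } C(9),\qquad \|g\|\leq BL^2|g|_{\mathcal S}^2\ \text{ under } C(8).
\end{equation}
Since $K_i\subseteq N\cap\mathcal S$, Proposition~\ref{prop:filling} now yields the following.

\begin{prop}\label{prop:iso}
Let $X^*$ satisfy $C(8)$, and let $G$ be hyperbolic relative to $P_1,\dots,P_s$. Then $G/N$ has a presentation whose generating set is the image of $\mathcal S$, whose relators have bounded length, and which satisfies a quadratic isoperimetric inequality. Under $C(9)$ it satisfies a linear one. If each $P_i/K_i$ is finite, the presentation is finite.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from the examples]
If $Y_i$ is compact, then an orbit map $K_i\to\widetilde Y_i\subseteq\widetilde X$ is a quasi-isometric embedding. It extends to a Lipschitz orbit map of $G$, so $K_i$ is undistorted in $G$, and hence quasiconvex.

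Now let $p\geq8$. Discarding the simply connected relators preserves $C(p)$ and $\pi_1X^*$. As $G$ is torsion-free, we may thus assume that each $K_i$ is infinite. An infinite quasiconvex subgroup of a hyperbolic group has finite index in its normaliser \cite{KS}. So $P_i/K_i$ is finite and $P_i$ is quasiconvex.

For distinct elevations $Y,Y'$, the group $K_Y\cap P_{Y'}$ preserves $\gate_Y(Y')$, so it is trivial by Lemma~\ref{lem:width} and $C(2)$. Hence $P_Y\cap P_{Y'}$ is finite, which means that $P_1,\dots,P_s$ is an almost malnormal collection. A hyperbolic group is hyperbolic relative to any finite almost malnormal collection of quasiconvex subgroups \cite[Thm~7.11]{Bow}. Now apply Proposition~\ref{prop:iso}.
\end{proof}

\subsection{The relative case}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
By Lemma~\ref{lem:embed}, the image of $P_i$ in $G/N$ is $P_i/K_i=\Aut(Y_i)$. Let $\Gamma$ be the coned-off Cayley graph of $G$, with vertex set $G\sqcup\mathcal Y$ and $\delta$-slim triangles. Then $\overline\Gamma=N\backslash\Gamma$ is the coned-off Cayley graph of $G/N$. It is hyperbolic by Proposition~\ref{prop:iso}, and we must show that it is fine. Only the vertices coming from $\mathcal Y$ can have infinite valence.

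Fix $Y\in\mathcal Y$ and a neighbour $a$ of $Y$, with images $\overline Y$ and $\overline a$. Let $\overline b$ be a neighbour of $\overline Y$ joined to $\overline a$ by a path of length $\ell-2\geq1$ avoiding $\overline Y$. As $\Gamma$ is fine, it suffices to find a neighbour $b$ of $Y$ over $\overline b$ with $\angle_Y(a,b)$ bounded in terms of $\ell$.

Lift the closed path $\overline Y,\overline a,\dots,\overline b,\overline Y$ to a path $Z_0=Y,Z_1=a,\dots,Z_\ell$ in $\Gamma$. Choose $g\in N$ with $gY=Z_\ell$ and with $n=\|g\|$ least, and put $b=g^{-1}Z_{\ell-1}$. If $g=1$, then $\angle_Y(a,b)\leq\ell$, so assume $g\neq1$. Since $\dist_\Gamma(a,ga)\leq\ell$, we have $n\leq13L\ell$ by \eqref{eq:norm}. Apply Construction~\ref{con:disc} with labels in the vertex set of $\Gamma$. Take a subdivision from Lemma~\ref{lem:taut}, with
\[
\omega(u,w)=\max\{\dist_\Gamma(Z_u,Z_w)-1,\,0\}.
\]

No other vertex $u$ of a face at $b_0$ has label $Y$. For otherwise the side or diagonal $b_0u$ would project either to an arc ending at an interior point, or to a loop enclosing an interior point, because $Z_1,\dots,Z_{\ell-1}\notin NY$. In both cases Lemma~\ref{lem:minimal} gives $r\in N\cap P_Y$ with $\|gr^{-1}\|=\|r^{-1}g\|<n$, contradicting the choice of $g$.

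In the faces at $b_0$, the sides not incident to $b_0$ form a path $b_1=u_0,\dots,u_m=b_{-1}$, with $m\leq(6n+3\ell)^2$. Its ends are labelled $a$ and $b$. If $Y$ lay on a geodesic between the labels of $u_j$ and $u_{j+1}$, we would have $\omega(u_j,u_{j+1})=\omega(u_j,b_0)+\omega(b_0,u_{j+1})+1$, contrary to Lemma~\ref{lem:taut}. Choose a geodesic from $Y$ to each $Z_{u_j}$. Applying Lemma~\ref{lem:angle} to consecutive ones gives $\angle_Y(a,b)\leq(8\delta+2)m$.
\end{proof}

\subsection{The compact case}
Let $X$ and the $Y_i$ be compact, assume $C(9)$, and let $M\geq1$ bound the number of vertices of each $Y_i$. If $A$ and $Y$ are as in Lemma~\ref{lem:width}, then $\gate_Y(A)$ injects into $K_Y\backslash Y$, so it has at most $M$ vertices. Hence
\begin{equation}\label{eq:bounded}
\text{fewer than $M$ hyperplanes cross both $A$ and $Y$.}
\end{equation}
Taking $A$ to be a halfspace shows that a hyperplane crossing $M$ hyperplanes of $Y$ must itself cross $Y$.

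A \emph{flat rectangle} is an isometrically embedded finite rectangular grid. The hyperplanes crossing a flat or a flat rectangle are \emph{vertical} or \emph{horizontal}, and each vertical one crosses each horizontal one.

\begin{lem}\label{lem:rectangle}
Let $R$ be a flat, or a flat rectangle with both sides of length at least $M$. If $M$ vertical or $M$ horizontal hyperplanes of $R$ cross an elevation $Y$, then $R\subseteq Y$.
\end{lem}

\begin{proof}
By the observation above, applied twice, all hyperplanes of $R$ cross $Y$. The convex hull of $R$ meets $Y$ by \eqref{eq:bounded}. A hyperplane separating a vertex of $R$ from $Y$ would therefore cross this hull, hence $R$, and hence $Y$, which is absurd.
\end{proof}

\begin{lem}\label{lem:thin}
If a flat lies in no elevation, then its convex hull $E$ is thin.
\end{lem}

\begin{proof}
Let $Y$ be an elevation and let $a,b\in\gate_Y(E)$. Every hyperplane in $\Hyp(a,b)$ is vertical or horizontal. By pushing across squares, we find a geodesic $\sigma\sigma'$ from $a$ to $b$ with $\sigma$ dual only to vertical hyperplanes and $\sigma'$ only to horizontal ones. We show that $\sigma$ is a piece; the argument for $\sigma'$ is the same.

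By Lemma~\ref{lem:rectangle}, some horizontal hyperplane has a halfspace $h$ disjoint from $Y$. All hyperplanes dual to $\sigma$ cross $W=\gate_Y(h)$. So each hyperplane separating $a$ from $W$ separates $\sigma$ from $W$, and crosses every hyperplane dual to $\sigma$. Thus $\sigma$ and a geodesic from $a$ to $\gate_W(a)$ span a grid in $Y$. The side opposite to $\sigma$ starts in $W$ and is dual only to hyperplanes crossing $W$, so it lies in $W$. It is a contiguous piece by Lemma~\ref{lem:width}.
\end{proof}

\begin{lem}\label{lem:distortion}
There is a constant $C$ with the following property. Let $x,y$ be vertices of a flat lying in no elevation, and let $\ell$ be the distance between their images in $\widehat X=N\backslash\widetilde X$. Then $\dist(x,y)\leq C(\ell+1)^2$.
\end{lem}

\begin{proof}
Let $E$ be the convex hull of the flat, and choose $g\in N$ with $\dist(x,gy)=\ell$. There is a $g$-chain consisting of $E$, then $\ell$ edges, then $gE$. So $n=\|g\|\leq13(\ell+1)$ by Proposition~\ref{prop:linear}(b). Starting with $g_0=g$, we construct $g_j\in N$ with $\|g_j\|=n-j$, and a list of at most $j$ elevations, such that all but at most $\ell+Mj^2$ hyperplanes of $\Hyp(x,g_jy)$ cross an elevation in the list.

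Let $j<n$ and $z=g_jy$. Apply Proposition~\ref{prop:linear}(a) to the $g_j$-chain $E,I(x,z),g_jE$ of length $2$. It shows that there is an exposed point. As $E$ is thin, Lemma~\ref{lem:minimal} gives an elevation $Y$ and $r\in K_Y$ with
\[
\width_Y(I(x,z))\geq3\qquad\text{and}\qquad\|rg_j\|=n-j-1.
\]
Put $g_{j+1}=rg_j$, $x'=\gate_Y(x)$ and $z'=\gate_Y(z)$. By Lemma~\ref{lem:width}, $Y$ meets $I(x,z)$. So $\Hyp(x,x')$ and $\Hyp(z',z)$ are disjoint subsets of $\Hyp(x,z)$. We also have
\[
\Hyp(x,rz)\subseteq\Hyp(x,x')\cup\Hyp(x',rz')\cup r\Hyp(z',z).
\]
The hyperplanes in the middle set cross $Y$, and those in the other two do not. Put $Y$ in the new list.

An elevation $Y'\neq Y$ in the old list cannot meet both $I(x,x')$ and $I(z',z)$. For then $\gate_Y(Y')$ would contain $x'$ and $z'$, and hence all of $\gate_Y(I(x,z))$, contradicting Lemma~\ref{lem:width}. Keep $Y'$ if it misses $I(z',z)$, and otherwise replace it by $rY'$. By \eqref{eq:bounded}, each $Y'$ accounts for fewer than $M$ new exceptions. This completes the induction step.

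Finally $g_n=1$. By Lemma~\ref{lem:rectangle}, each elevation is crossed by fewer than $2M$ hyperplanes of the flat. Hence $\dist(x,y)\leq\ell+Mn^2+2Mn$.
\end{proof}

We use two results of Genevois \cite[Thms~1.4 and~1.7]{Gen}. They concern the graph obtained from the $1$-skeleton of a CAT(0) cube complex by coning off a family of convex subcomplexes. This graph is hyperbolic if flat rectangles with both sides sufficiently long have uniformly bounded diameter in it. It is fine if the complex is uniformly locally finite, each edge lies in finitely many members of the family, and boundedly many hyperplanes cross any two members.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(3)$\Rightarrow$(1). The group $P_i/K_i$ acts freely on the vertices of $Y_i$, so it is finite. Apply Proposition~\ref{prop:iso}.

(1)$\Rightarrow$(2). The $1$-skeleton of $\widehat X$ is hyperbolic. Suppose that some flat lies in no elevation, and take a square of side $2m$ in it. Let $\sigma$ be one side of the square, and $\sigma'$ the path formed by the other three. A geodesic in $\widehat X$ joining the images of the ends of $\sigma$ lies within $O(\log m)$ of the image of $\sigma$, and also of the image of $\sigma'$ \cite[III.H.1.6]{BH}. For each vertex of this geodesic, choose a vertex of $\sigma$ whose image is that close to it, choosing the ends of $\sigma$ first and last. By Lemma~\ref{lem:distortion}, consecutive choices are $O(\log^2m)$ apart in $\widetilde X$, and each is within $O(\log^2m)$ of $\sigma'$. So the midpoint of $\sigma$ is within $O(\log^2m)$ of $\sigma'$. But this distance is $m$, a contradiction for large $m$.

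(2)$\Rightarrow$(3). Suppose that there are flat rectangles with both sides arbitrarily long, each lying in no elevation. As $X$ is compact, after translating and passing to a subsequence they have a common central vertex and converge to a flat. This flat lies in an elevation $Y$. By Lemma~\ref{lem:rectangle}, so do almost all rectangles of the subsequence, a contradiction. Hence coning off the elevations in $\widetilde X$ gives a hyperbolic graph. It is fine by \eqref{eq:bounded} and compactness. The action of $G$ on it has trivial edge stabilisers and finitely many orbits of edges, which gives (3).
\end{proof}

\section{Sharpness}\label{sec:examples}

\begin{construction}\label{con:example}
Let $\Lambda$ be a finite connected polygonal $2$-complex whose vertex links have no loops or multiple edges. Suppose that some of its faces, called \emph{squares}, are pairwise disjoint embedded quadrilaterals, and that all other faces have at least $p$ sides. Let $X$ be the union of the $1$-skeleton and the squares, and let the $Y_i\to X$ be the boundary cycles of the other faces.

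Each link of $X$ has at most one edge, so $X$ is non-positively curved. It collapses to a graph, so $\pi_1X$ is free. Also $\pi_1X^*=\pi_1\Lambda$. By the condition on links, the boundary cycles are immersed, and a path of length $2$ runs around at most one corner of one face of $\Lambda$. So the maps $Y_i\to X$ are local isometries, and an elevation shares at most one edge with another elevation or with a square. Since each hyperplane carrier is a single square or edge, every piece lies in a single edge. Thus $X^*$ satisfies $C(p)$, and $C'(\alpha)$ for every $\alpha>\frac1p$.
\end{construction}

\begin{proof}[The examples for Theorem~\ref{thm:main}]
For $p=8$, let $\Lambda$ be the quotient of the tiling of the plane by regular octagons and squares by its group of translations. Then $\pi_1X^*\cong\mathbb Z^2$.

For $p=7$, divide each face of a cube into four quadrilaterals, and truncate the $18$ vertices of valence $4$. This gives a sphere $\Sigma$ tiled by $24$ heptagons and $18$ disjoint squares, with all vertices of valence $3$. Three heptagons meet at each corner of the original cube.

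Given a finitely presented group, choose a finite connected simplicial $2$-complex with that fundamental group. Divide each triangle into three from its centre. Remove a small disc around the centre, and glue in a copy of $\Sigma$ with a small disc around a corner of the cube removed, matching the three edges. Each of the three triangles merges with a heptagon to form an octagon. The resulting complex $\Lambda$ is homeomorphic to the original one. Its links are $3$-cycles or subdivisions of the original links. So Construction~\ref{con:example} applies with $p=7$.
\end{proof}

\begin{rem}\label{rem:rips}
By \cite{Rips, Wise04}, there is a compact non-positively curved cube complex $X$ such that $\pi_1X$ is hyperbolic and has a finitely generated normal subgroup with quotient $\mathbb Z^2$. Let $Y\to X$ be the corresponding cover. It has a single elevation, which every hyperplane crosses, so $\langle X\mid Y\rangle$ has no pieces and satisfies $C(p)$ for all $p$. Thus quasiconvexity cannot be replaced by finite generation in Theorem~\ref{thm:main}.
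\end{rem}

\end{document}
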